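\documentclass[12pt,reqno]{article}
\usepackage[a4paper,width=170mm,top=25mm,bottom=25mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\fA}{\mathfrak A}
\newcommand{\one}{\mathbf 1}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\eval}{\operatorname{eval}}

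\begin{document}
\title{The Area Law Characterizes the Levin--Wen Wave Function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu and Zhao characterized Levin--Wen wave functions by six axioms on a family of states indexed by all lattices. We give a characterization by one entropy condition on one state. On a trivalent lattice in the sphere whose dual triangulation is flag, a pure state obeys the strict area law on every disk if and only if on-site unitaries take it to a multifusion Levin--Wen state with entangled pairs on its edges. On every other simplicial triangulation this equivalence fails. We deduce that homeomorphism invariance and the first half of topological connectedness already force an $\mathbb S^2$-functional to produce such states, for a single category and on every connected lattice. Reflection positivity and the remaining axioms are not needed.
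\end{abstract}
\tableofcontents

\section{Introduction}

Topological order is a pattern of entanglement, and its simplest signature is the constant $\gamma$ in the area law $S(R)=\alpha|\partial R|-\gamma$ \cite{KP,LW06}. The string-net wave functions of Levin and Wen \cite{LW05}, built from a unitary fusion category, obey this law exactly. They are also fixed points of entanglement renormalization \cite{KRV,CGW}. One would like to recognize them without being given a category or a Hamiltonian.

Two results in this direction are known. Kim and Ranard \cite{KR} start from the entanglement bootstrap axioms \cite{SKK}, assume in addition that the state has a gappable boundary, and reach a string-net state by a constant-depth circuit. Liu and Zhao \cite{LZ} reach it by on-site unitaries. Their input is an $\mathbb S^2$-functional \cite{Liu}, which supplies a state on every lattice, and they assume six axioms: homeomorphism invariance, superposed reflection positivity, multiplicativity, topological connectedness (two conditions, TC1 and TC2), local non-degeneracy, and commutativity.

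In both works an extra input supplies the category. It comes from the boundary excitations in \cite{KR}, and from the reflection-positive pairing between different lattices in \cite{LZ}. A single state offers neither. It also comes with no edge labels and no rule for changing the lattice.

In this paper we recover all of these from the area law. A \emph{string-net state} is a Levin--Wen wave function of a unitary multifusion category, with a probability weight on the label of each plaquette and a label-dependent entangled pair on each edge (Definition~\ref{def:sn}).

\begin{thmalpha}[Theorem~\ref{thm:main} and Proposition~\ref{prop:sharp}]\label{thm:A}
Let $\Gamma\subset\mathbb S^2$ be a trivalent graph whose dual triangulation is flag, with a finite-dimensional Hilbert space at each vertex. For a pure state $\Psi$ the following are equivalent.
\begin{enumerate}
\item There are real numbers $\alpha_e,\gamma$ such that $S(R)=\sum_{e\in\partial R}\alpha_e-\gamma$ for every disk $R$.
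\item On-site unitaries take $\Psi$ to a string-net state.
\end{enumerate}
On every simplicial triangulation that is not flag, some state satisfies (1) but not (2).
\end{thmalpha}

Flag means that there is no separating triangle and that the triangulation is not the tetrahedron. The cube and the honeycomb closed up by twelve pentagons are examples of such $\Gamma$. No homogeneity is assumed, and it suffices to test (1) on regions contained in a single plaquette (Lemma~\ref{lem:local}).

Condition TC1 says that the reduced state of a region does not depend on the connected lattice that completes it. This implies the area law, and we obtain the following.

\begin{thmalpha}[Theorem~\ref{thm:family}]\label{thm:B}
Let $Z$ be a homeomorphism-invariant $\mathbb S^2$-functional that satisfies TC1 and is nonzero on some lattice. There are a unitary multifusion category $\cC$ and one plaquette weight $\pi$ such that, on every connected trivalent graph, on-site unitaries take the normalized wave function of $Z$ to a string-net state of $(\cC,\pi)$.
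\end{thmalpha}

Thus four of the six axioms of \cite{LZ}, and TC2, can be dropped. The class of states grows by plaquette labels and edge pairs, and both really occur. On bridgeless lattices, two tests on two-site density matrices detect them and single out the ordinary Levin--Wen states (Corollary~\ref{cor:fusion}). The stronger axioms of \cite{LZ} also make the on-site unitaries canonical, which we do not claim.

Theorem~\ref{thm:A} does not contain the theorem of \cite{KR}. It needs no boundary and has an on-site conclusion, but it assumes the area law down to single sites.

Section~\ref{sec:model} defines string-net states. Section~\ref{sec:area} verifies the area law for them and collects the facts on Markov states that we use. Section~\ref{sec:char} proves Theorem~\ref{thm:A}: we find edge labels, flip edges until the triangulation is a stack of tetrahedra, and read off the category from these tetrahedra. Section~\ref{sec:functional} proves Theorem~\ref{thm:B}.

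\section{Multifusion String-net Model}\label{sec:model}

\subsection{Lattices and states}

A \emph{lattice} is a connected trivalent graph $\Gamma$ in the oriented sphere. Loops and multiple edges are allowed. Its vertices are called \emph{sites}, and juxtaposition denotes the union of sets of sites. A \emph{disk} is a set $R$ of sites such that $R$ and $R^c$ are nonempty and connected. The edges between them form $\partial R$. Two disjoint disks are \emph{glued along $e$} if $e$ is the only edge between them and their union is a disk.

A \emph{patch} is a connected trivalent graph in a closed disk, with at least one site and at least one leg ending on the boundary circle. To \emph{replace a patch} of $\Gamma$, whose legs all lead to other sites, is to exchange it for another patch with the same legs. An example is enlarging a site into a triangular plaquette; a loop at that site is counted as part of the patch. Replacements turn any lattice into the theta graph. Indeed, after enlarging a site if necessary, some site has no loop and has connected complement, and we replace that complement by one site.

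We mostly use the dual triangulation $T$. Its triangles are the sites, and its vertices, called \emph{points}, are the plaquettes. The star $\St(p)$ is the set of triangles containing $p$. The lattice is bridgeless exactly when $T$ has no loops, and then disks are the unions of triangles bounded by simple cycles. We call $T$ \emph{simplicial} if it has at least four points and no loops or multiple edges. It is \emph{flag} if moreover it has at least five points and every $3$-cycle bounds a triangle. If $Q$ consists of triangles $pqr$ and $pqs$, the \emph{flip} of $pq$ replaces them by $L=prs$ and $N=qrs$.

We use two classical facts about simplicial triangulations. First, every disk is \emph{shellable}: it is built through disks by adding triangles, each meeting the previous ones in exactly one or exactly two edges. Second, by Wagner's theorem \cite{Wag}, simplicial flips take a triangulation with $k+2$ points to the \emph{standard triangulation}. This has points $0,0',1,\dots,k$ and triangles
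\begin{equation}\label{eq:standard}
(0,0',1),\qquad (0,0',k),\qquad u_i=(0,i,i+1),\qquad u_i'=(0',i,i+1)\qquad(1\le i<k).
\end{equation}
Exchanging $0$ and $0'$ reverses its orientation.

A \emph{state} is a unit vector in a tensor product of finite-dimensional Hilbert spaces, one for each site. We write $\rho_R$ for its marginal on $R$, $S(R)$ for the entropy, $\cH_R$ for the support of $\rho_R$, and $\Pi_R$ for the support projection. We always take $\cH_t$ as the Hilbert space of the site $t$. Two states are \emph{equivalent} if a tensor product of unitaries between these spaces takes one to the other.

A state is \emph{labelled} if each $\cH_t$ is graded by labels on the three edges of $t$,
\[
\cH_t=\bigoplus_{a,b,c}V_t(a,b,c),
\]
and the two ends of every edge show the same label with probability one. Let $\nu_e$ be the distribution of the label of $e$; labels of probability zero are discarded. Note that $\rho_R$ commutes with the labels of $\partial R$. A superscript, as in $\cH_R^a$, selects a label.

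To \emph{decorate} a labelled state, choose unit vectors $\sigma_{e,a}\in K_{e,a}\otimes K'_{e,a}$ of full Schmidt rank. Tensor the component of each labelling $(a_e)$ with $\bigotimes_e\sigma_{e,a_e}$, and give the two factors of $\sigma_{e,a_e}$ to the two ends of $e$. If $E(\sigma)$ denotes entanglement entropy, this increases $S(R)$ by
\begin{equation}\label{eq:deco}
\sum_{e\in\partial R}\sum_a\nu_e(a)E(\sigma_{e,a}).
\end{equation}

\subsection{The ground state wave function}

Let $\cC$ be a unitary multifusion category with $\one=\bigoplus_{i\in I}\one_i$, and put $\cC_{ij}=\one_i\,\cC\,\one_j$. We use its balanced duals \cite{Pen}. Both loops of a simple object $a$ then have the same value $d_a\ge1$, and a closed diagram in $\mathbb S^2$ with regions labelled by $I$ evaluates to a number. Morphism spaces carry the trace inner product, for which bending strands is unitary. On each indecomposable summand of $\cC$, the number $D=\sum_{a\in\Irr\cC_{ij}}d_a^2$ is independent of $i,j$.

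A \emph{weighting} $\pi$ assigns to each point $p$ a probability distribution $\pi_p$ on $I$, such that each indecomposable summand has a mass $\lambda>0$ independent of $p$. Let $I_p$ be the support of $\pi_p$, and put $\mu=\sqrt{\lambda D}$ on each summand.

Label each point $p$ by some $i_p\in I_p$, and each edge $e$ directed from $p$ to $q$ by some $a_e\in\Irr\cC_{i_pi_q}$. The reversed edge carries $\bar a_e$. If the edges of $t$, read counterclockwise, carry $a,b,c$, set $V_t(a,b,c)=\Hom(\one,abc)$.

\begin{definition}\label{def:sn}
The Levin--Wen wave function of $(\cC,\pi)$ is given on matching labels by
\begin{equation}\label{eq:LW}
\Big\langle\Phi\,\Big|\bigotimes_t\psi_t\Big\rangle=\mu\prod_p\frac{\sqrt{\pi_p(i_p)}}{\mu}\prod_e\sqrt{d_{a_e}}\ \eval\Big(\bigotimes_t\psi_t\Big),
\end{equation}
and vanishes otherwise. A \emph{string-net state} of $(\cC,\pi)$ is a decoration of $\Phi$.
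\end{definition}

For a fusion category, $\Phi$ is the ground state of \cite[Section 2]{LZ}; there the factors $\sqrt{d_a}$ are absorbed into the inner product. Multifusion versions of the model appear in \cite{Chang}. The prefactor in \eqref{eq:LW} is only a normalization: arbitrary positive factors $\prod_p\omega_p(i_p)$ give a multiple of such a vector.

\begin{proposition}\label{prop:LW}
The vector $\Phi$ has norm one, and the label of $p$ has distribution $\pi_p$. Moreover:
\begin{enumerate}
\item For every disk, $\rho_R=\mu^2\prod_{e\in\partial R}w_e\cdot\Pi_R$, where $w_e=d_{a_e}\sqrt{\pi_p(i_p)\pi_q(i_q)}/\mu^2$.
\item Replacing a patch does not change the marginal on the other sites.
\item If $R,R'$ are glued along $e$, then $\cH_{RR'}=\bigoplus_a\cH_R^a\otimes\cH_{R'}^a$.
\end{enumerate}
Part (2) holds for string-net states if the decorations of the edges not inside the patch are kept. Part (3) holds for them if $e$ is undecorated.
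\end{proposition}
\begin{proof}
For a patch $R$, let $E_R$ evaluate a labelling of $R$ in $\bigoplus\Hom(\one,a_1\cdots a_m)$, with a factor $\sqrt{d_a}$ for each inner edge and $\sqrt{\pi_p(i_p)}/\mu$ for each enclosed plaquette. We claim that $E_RE_R^*=1$. By semisimplicity, joining two diagrams along one edge with the factor $\sqrt{d_a}$ is a unitary
\begin{equation}\label{eq:join}
\bigoplus_a\Hom(\one,Xa)\otimes\Hom(\one,\bar aY)\longrightarrow\Hom(\one,XY).
\end{equation}
This proves the claim for trees. A general patch arises from a spanning tree by successively joining neighbouring legs, and each step encloses one plaquette $p$. Such a step, composed with its adjoint, is the scalar $\sum_j\pi_p(j)\mu^{-2}\sum_{a\in\Irr\cC_{ij}}d_a^2=1$.

The functional \eqref{eq:LW} depends on a patch only through $E_R$, which gives (2). For a disk it is $\mu\prod_{e\in\partial R}\sqrt{w_e}$ times the duality pairing of the images of $E_R$ and $E_{R^c}$. This gives (1) with $\Pi_R=E_R^*E_R$, and then \eqref{eq:join} gives (3). By (2), the norm and the distribution of a point label can be computed on the theta graph. There they follow from $\sum_{a,b,c}\dim\Hom(\one,abc)\,d_ad_bd_c=D^2$ for fixed point labels in one summand. Finally, a decoration acts on $\rho_R$ by an isometry for the inner edges and by full-rank tensor factors for the boundary edges.
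\end{proof}

\section{The Area Law}\label{sec:area}

\subsection{The axiom and its verification}

\begin{definition}
A state obeys the \emph{area law} if there are real numbers $\alpha_e,\gamma$ such that every disk satisfies
\begin{equation}\label{eq:area}
S(R)=\sum_{e\in\partial R}\alpha_e-\gamma .
\end{equation}
\end{definition}

\begin{proposition}\label{prop:verify}
Every string-net state obeys the area law.
\end{proposition}
\begin{proof}
For $\Phi$, Proposition~\ref{prop:LW}(1) gives \eqref{eq:area} with $\alpha_e=-\langle\log w_e\rangle$ and $\gamma=\langle\log\mu^2\rangle$. By \eqref{eq:deco}, a decoration changes only the $\alpha_e$.
\end{proof}

We write $S(A|B)=S(AB)-S(B)$ and $I(A:C|B)=S(A|B)-S(A|BC)$. Counting boundary edges in \eqref{eq:area} gives
\begin{equation}\label{eq:markov}
I(A:C|B)=0\quad\text{if $B,AB,BC,ABC$ are disks and no edge joins $A$ to $C$.}
\end{equation}
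The next lemma is a lattice form of the extension argument of \cite{SKK}.

\begin{lemma}\label{lem:local}
Let $T$ be simplicial, and fix $\alpha_e,\gamma$. Let $z$ be a point of a triangle $u$, and let $u'$ be the neighbour of $u$ across the edge opposite $z$. Suppose that \eqref{eq:area} holds for $u'$, $uu'$, $\St(z)$ and $\St(z)\setminus u$. Let $R$ be a disk that meets $u$ exactly in the edge opposite $z$, or exactly in the two edges at $z$. If \eqref{eq:area} holds for $R$, it holds for $Ru$.

Hence the area law holds once it holds for all \emph{test regions}: triangles, adjacent pairs, stars, and stars with one triangle removed.
\end{lemma}
\begin{proof}
Let $Y$ contain $u'$ and no site of $\St(z)$. Weak monotonicity and strong subadditivity give
\begin{equation}\label{eq:sandwich}
-S(u|\St(z)\setminus u)\le S(u|Y)\le S(u|u').
\end{equation}
By hypothesis both ends equal $\alpha_{e'}+\alpha_{e''}-\alpha_e$, where $e$ is the edge opposite $z$ and $e',e''$ are the other two. In the first case take $Y=R$. In the second take $Y=(Ru)^c$ and use $S(u|R)=-S(u|Y)$. The last assertion follows by shelling.
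\end{proof}

\subsection{Markov states}

For disjoint sets of sites $X,Y$, let $\fA(X\to Y)$ be the unital $*$-algebra on $\cH_X$ generated by the operators
\[
\rho_X^{it}\,\Tr_Y(O\rho_{XY})\,\rho_X^{-1-it},\qquad t\in\mathbb R,\quad O\in\cB(\cH_Y).
\]
It is invariant under conjugation by $\rho_X^{it}$. This is a form of the Koashi--Imoto algebra \cite{KI}.

We say that an operator $\varphi$ on $X$ \emph{moves to} $Y$ if $\varphi\Psi=\varphi'\Psi$ for some $\varphi'$ on $\cH_Y$. By the Schmidt decomposition, this happens exactly when $\varphi$ preserves $\cH_{Y^c}$, and $\varphi'$ is then unique. In that case $\varphi\rho_X=\Tr_Y(\varphi'\rho_{XY})$, so $\varphi\in\fA(X\to Y)$.

We use the theorem of Hayden, Jozsa, Petz and Winter \cite{HJPW}. It states that $I(Y:Z|X)=0$ if and only if there is a decomposition
\begin{equation}\label{eq:HJPW}
\cH_X=\bigoplus_jX_j^1\otimes X_j^2\quad\text{with}\quad\rho_{YXZ}=\bigoplus_jp_j\,\rho_{YX_j^1}\otimes\rho_{X_j^2Z}.
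\end{equation}

\begin{lemma}\label{lem:alg}
\begin{enumerate}
\item Let $\mathfrak B=\bigoplus_j\cB(X_j^1)\otimes1$ be an algebra on $\cH_X=\bigoplus_j X_j^1\otimes X_j^2$ that contains $\fA(X\to Y)$ and is invariant under conjugation by $\rho_X^{it}$. Then $\rho_{XY}=\bigoplus_jp_j\,\rho_{YX_j^1}\otimes\rho_{X_j^2}$.
\item If $I(Y:Z|X)=0$, then $\fA(X\to Y)$ commutes with $\fA(X\to Z)$, and $\Pi_{YX}$ commutes with $\Pi_{XZ}$. Moreover $\fA(X\to Y)$ preserves $\cH_{XZ}$, and restriction is an isomorphism onto $\fA(XZ\to Y)$.
\item If $I(X:Z|Y)=0$, then $\fA(X\to YZ)=\fA(X\to Y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A continuous one-parameter automorphism group of $\mathfrak B$ is inner, so $\rho_X=\bigoplus_jp_j\,\rho_{X_j^1}\otimes\rho_{X_j^2}$. Now use $\rho_{XY}\rho_X^{-1}\in\mathfrak B\otimes\cB(\cH_Y)$.

(2) Insert \eqref{eq:HJPW}. The generators of $\fA(X\to Y)$ and of $\fA(XZ\to Y)$ are the same operators on the factors $X_j^1$, while those of $\fA(X\to Z)$ act on the factors $X_j^2$. The two support projections split in the same way.

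(3) By \eqref{eq:HJPW}, $\rho_{XYZ}$ is the image of $\rho_{XY}$ under a channel acting on $Y$. Apply the adjoint channel to $O$.
\end{proof}

\begin{lemma}\label{lem:split}
Let $\Phi$ be a pure state of four parties $A,L,N,C$ with $\cH_L=\bigoplus_fL_f$, $\cH_N=\bigoplus_fN_f$ and $\cH_{LN}=\bigoplus_fL_f\otimes N_f$. Suppose that every element of $\bigoplus_f\cB(L_f)$ moves to $A$, and every element of $\bigoplus_f\cB(N_f)$ moves to $C$. Let $\Psi$ be a pure state with the same marginal on $AC$ and with $I(A:N|L)=I(C:L|N)=0$. Then unitaries on $L$ and $N$ take $\Psi$ to a decoration of $\Phi$ by vectors $\sigma_f$ shared between $L$ and $N$.
\end{lemma}
\begin{proof}
We have $\Psi=J\Phi$ for a unitary $J$ between the two supports on $LN$. For $\varphi\in\bigoplus_f\cB(L_f)$, the operator $J\varphi J^*$ moves to $A$ in $\Psi$, so it lies in $\fA(LN\to A)$. By Lemma~\ref{lem:alg}(2) it is the restriction of a unique $\hat\varphi\in\fA(L\to A)$. The map $\varphi\mapsto\hat\varphi$ is a unital $*$-homomorphism, so the space of $L$ in $\Psi$ is $\bigoplus_fL_f\otimes K_f$. Likewise the space of $N$ is $\bigoplus_fN_f\otimes K_f'$. Since $J$ intertwines both algebras, Schur's lemma gives $J=\bigoplus_f1\otimes\sigma_f$ with unit vectors $\sigma_f\in K_f\otimes K_f'$.
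\end{proof}

\section{Characterizing the Levin--Wen Wave Function}\label{sec:char}

\subsection{Consequences of the area law}

Write $H(\nu)$ for the Shannon entropy and $B_p=\Pi_{\St(p)}$.

\begin{definition}
A labelled state on a simplicial triangulation is \emph{bare} if it obeys the area law with $2\alpha_e-\gamma=H(\nu_e)$ for every edge. It is \emph{admissible} if in addition the projections $B_p$ commute on $\bigotimes_t\cH_t$.
\end{definition}

Under the area law, $2\alpha_e-\gamma$ is the mutual information of the two sites at $e$.

\begin{proposition}\label{prop:edges}
On a flag triangulation, a state $\Psi$ obeying the area law is equivalent to a decoration of an admissible state.
\end{proposition}
\begin{proof}
Let $t=pqr$ and $t'=pqs$ be adjacent. Put $Y=(tt')^c$ and $Y_0=\St(r)\setminus t$. Since $T$ is flag, $r$ and $s$ are not adjacent, so $\St(r)\cup t'$ is a disk. Equation \eqref{eq:markov} gives
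\[
I(t':Y_0|t)=0,\qquad I(t:Y\setminus Y_0\,|\,Y_0)=0.
\]
By Lemma~\ref{lem:alg}, $\fA(t\to t')$ commutes with $\fA(t\to Y_0)=\fA(t\to Y)$. In particular, the algebras of the three edges of $t$ commute.

Write $\cH_t=\bigoplus_aK_a\otimes X_a$ with $\fA(t\to t')=\bigoplus_a\cB(K_a)$. Lemma~\ref{lem:alg}(1), applied to the commutant, gives $\rho_{tY}=\bigoplus_a\nu(a)\rho_{K_a}\otimes\rho_{X_aY}$. The site $t'$ purifies this state. Hence $\cH_{t'}=\bigoplus_aK_a'\otimes X_a'$ and
\[
\Psi=\sum_a\sqrt{\nu(a)}\,\sigma_a\otimes\psi_a,
\]
where $\sigma_a\in K_a\otimes K_a'$ has full Schmidt rank and $\psi_a\in X_a\otimes X_a'\otimes\cH_Y$. Lemma~\ref{lem:alg}(1), applied to $\fA(t\to t')$ itself, now gives
\begin{equation}\label{eq:pair}
\rho_{tt'}=\bigoplus_a\nu(a)\,|\sigma_a\rangle\langle\sigma_a|\otimes\rho_{X_a}\otimes\rho_{X_a'} .
\end{equation}
It follows that $\fA(t'\to t)=\bigoplus_a\cB(K_a')$. So the two ends of the edge define the same labels.

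The three commuting algebras at each site give $\cH_t=\bigoplus_{a,b,c}K_a\otimes K_b\otimes K_c\otimes V_t(a,b,c)$. For each edge, $\Psi$ is fixed by $\bigoplus_a|\sigma_a\rangle\langle\sigma_a|$. Thus $\Psi$ is a decoration of a labelled state $\Psi^0$. By \eqref{eq:deco}, $\Psi^0$ obeys the area law, and by \eqref{eq:pair} it is bare.

Stars of non-adjacent points have no common site. For an edge $pq$, flagness shows that the links of $p$ and $q$ meet only in $r$ and $s$, so $\St(p)\cup\St(q)$ is a disk. No edge joins $\St(p)\setminus tt'$ to $\St(q)\setminus tt'$, since it would have to be $rs$. By \eqref{eq:markov} and Lemma~\ref{lem:alg}(2), the projections $B_p$ and $B_q$ of $\Psi^0$ commute.
\end{proof}

\begin{proposition}\label{prop:flat}
Let $\Psi$ be bare.
\begin{enumerate}
\item If $R,R'$ are glued along $e$, then $\cH_{RR'}=\bigoplus_a\cH_R^a\otimes\cH_{R'}^a$. An operator on $\cH_R$ that moves to $R'$ is a function of the label of $e$.
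\item There is a positive function $\mu$ on labels, with $\mu(a)=\mu(b)=\mu(c)$ whenever $V_t(a,b,c)\ne0$, such that for $w_e=\sqrt{\nu_e}/\mu$ and every disk $R$,
\begin{equation}\label{eq:flat}
\rho_R=\mu^2\prod_{e\in\partial R}w_e\cdot\Pi_R .
\end{equation}
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let $P_a$ be the label projections of $e$, and let $\sigma=\bigoplus_aP_a\rho_R\otimes P_a\rho_{R'}/\nu_e(a)$. The relative entropy of $\rho_{RR'}$ with respect to $\sigma$ is
\[
S(R)+S(R')-S(RR')-H(\nu_e)=0.
\]
So $\rho_{RR'}=\sigma$, which gives the support. If $\varphi\Psi=\varphi'\Psi$, then $\varphi v\otimes v'=v\otimes\varphi'v'$ for all $v\in\cH_R^a$ and $v'\in\cH_{R'}^a$. Hence $\varphi$ is scalar on $\cH_R^a$.

(2) Put $g_R=-\log\rho_R+\frac12\sum_{e\in\partial R}\log\nu_e$, an operator on $\cH_R$. The Schmidt decomposition gives $g_R\Psi=g_{R^c}\Psi$. The equality $\rho_{RR'}=\sigma$ gives $g_{RR'}\Psi=(g_R+g_{R'})\Psi$. Thus adding a triangle $u$ to a disk along one edge adds $g_u\Psi$. Adding it along two edges subtracts $g_u\Psi$, as one sees by passing to complements. Building a star with $u$ last, we find
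\[
g_{\St(p)}\Psi=\sum_{t\in\St(p)}g_t\Psi-2g_u\Psi\qquad\text{for every }u\in\St(p).
\]
So $g_u\Psi$ is the same for all $u$ in a star, and hence for all $u$. By (1), $g_u$ is a function of the label of any one edge of $u$. Call it $\log\mu$. Shelling gives $g_R\Psi=(|\partial R|-2)\log\mu\cdot\Psi$, which is \eqref{eq:flat}.
\end{proof}

We drop the subscript of $w$. Taking the trace of \eqref{eq:flat} over one site at a fixed label $a$ gives
\begin{equation}\label{eq:sum}
\sum_{b,c}\dim V_t(a,b,c)\,w(b)w(c)=w(a).
\end{equation}
Also, $\sum_aw(a)^2=\langle\mu^{-2}\rangle$ is the same for every edge.

\subsection{Changing the lattice}

\begin{proposition}\label{prop:flip}
Let $\Psi$ be admissible on $T$, and suppose that flipping the diagonal $pq$ of $Q$ gives a simplicial triangulation $T'$. There is a decomposition $\cH_Q=\bigoplus_fL_f\otimes N_f$, respecting the labels of $\partial Q$, that makes $\Psi$ an admissible state on $T'$ with $\cH_L=\bigoplus_fL_f$ and $\cH_N=\bigoplus_fN_f$. The functions $\mu,w$ are unchanged on the common edges.
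\end{proposition}
\begin{proof}
\emph{The new sites.} Put $A=\St(p)\setminus Q$ and $C=\St(q)\setminus Q$. These sets are disjoint, and $B_p,B_q\le\Pi_Q$. The operators $\Tr_A(OB_p)$ generate a unital $*$-algebra on $\cH_Q$, and so do the operators $\Tr_C(OB_q)$. The two algebras commute because $B_p$ and $B_q$ do. The first contains the label projections of $rp$ and $ps$, since these labels can be read in $A$ and $\Tr_AB_p$ is invertible on $\cH_Q$. Likewise the second contains those of $rq$ and $qs$.

Write $\cH_Q=\bigoplus_fL_f\otimes N_f$, with the first algebra equal to $\bigoplus_f\cB(L_f)$. This makes $\Psi$ a labelled state on $T'$, with label $f$ on $rs$. In the block $f$, the projection $B_p$ acts only on $A$ and $L_f$, and $B_q$ acts only on $N_f$ and $C$. By \eqref{eq:flat}, each of $\rho_Q$, $\rho_{AQ}$, $\rho_{QC}$ is therefore a direct sum over $f$ of product operators. Hence
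\begin{equation}\label{eq:newmarkov}
I(L:N)=H(\nu_{rs}),\qquad I(A:N|L)=0,\qquad I(C:L|N)=0.
\end{equation}

\emph{The area law.} Define $\alpha_L$ by $S(L)=\alpha_{rp}+\alpha_{ps}+\alpha_L-\gamma$, and define $\alpha_N$ similarly. Suppose that $X\subset A$ and that $LX$ is a disk of $T'$. Then $QX$ is a disk of $T$, because $q$ does not lie in $LX$. By \eqref{eq:newmarkov},
\[
S(LX)=S(L)+S(QX)-S(Q).
\]
So \eqref{eq:area} holds for $LX$ with $\alpha_{rs}=\alpha_L$. Similarly it holds with $\alpha_{rs}=\alpha_N$ for disks $NX$ with $X\subset C$. Weak monotonicity gives
\[
0\le S(L|N)+S(L|A)=\alpha_L-\alpha_N ,
\]
and by symmetry $\alpha_L=\alpha_N$. We take this value as $\alpha_{rs}$.

Disks containing both or neither of $L,N$ are disks of $T$. So \eqref{eq:area} now holds for all test regions of $T'$ except four: the stars of $r$ and $s$ with $L$ or $N$ removed. By symmetry, consider the star of $r$ with $N$ removed. It is built from $L$ by going around $r$ and adding triangles along one edge each. The new point $z$ is never $r$ or $s$, so each step of Lemma~\ref{lem:local} uses only test regions already treated. Thus all test regions satisfy \eqref{eq:area}, and the area law holds on $T'$.

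By \eqref{eq:newmarkov} the new state is bare. Every common edge borders a site outside $Q$, whose marginal is unchanged. So $\mu$ and $w$ are unchanged there.

\emph{Commutation.} All $B_z$ commute with $\Pi_Q$, which by Proposition~\ref{prop:flat}(1) only matches the labels of $pq$. Denote the new projections by $B_z'$. They preserve the label $f$ at $L$ and at $N$, and on the subspace $\cH_Q$ they equal $B_z\Pi_Q$. For $z=p,q$ this follows from the block form above, and for $z=r,s$ from Proposition~\ref{prop:flat}(1). So they commute on that subspace.

Since $B_r',B_s'\le\Pi_Q$, these two commute with all the others. The projections $B_p'$ and $B_q'$ act on disjoint sites. Any remaining commutator acts on at most one of $L,N$, is block diagonal in $f$, and vanishes on each $L_f\otimes N_f$. Hence it is zero.
\end{proof}

The next lemma carries string-net states across a flip.

\begin{lemma}\label{lem:transfer}
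Let $T$ have no loops. Let $Q$ consist of triangles $pqr$ and $pqs$ with four distinct points, where $pq$ is the only edge joining $p$ and $q$. Let $T'$ be the flip. Suppose that a state $\Psi'$ on $T'$ obeys the area law and has the same marginal on $Q^c$ as a string-net state of $(\cC,\pi)$ on $T$. Then $\Psi'$ is equivalent to a string-net state of $(\cC,\pi)$.
\end{lemma}
\begin{proof}
The link of $p$ contains a simple path from $r$ to $s$ in $Q^c$ that avoids $p$ and $q$. It cuts $Q^c$ into disks $A\ni p$ and $C\ni q$. By \eqref{eq:markov}, $I(A:N|L)=I(C:L|N)=0$ in $\Psi'$.

Let $\Phi'$ be the string-net state on $T'$ with the given decorations on the common edges and none on $rs$. It has the same marginal on $AC$ as $\Psi'$, by Proposition~\ref{prop:LW}(2). The disks $L$ and $NC$ are glued along $rs$. By Proposition~\ref{prop:LW}(3), every operator on $L$ that preserves the label of $rs$ preserves $\cH_{A^c}$, and so moves to $A$. The same holds for $N$ and $C$. Now apply Lemma~\ref{lem:split}.
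\end{proof}

\subsection{Reconstruction of the category}

In this subsection $\Psi$ is an admissible state on the standard triangulation \eqref{eq:standard}, with $k\ge3$. We name $0,0'$ so that $(0,1,2)$ is counterclockwise. The labels of the edges $00'$, $0i$, $0'i$ and $(i,i+1)$ are written $x$, $y_i\in Y_i$, $z_i\in Z_i$ and $a_i$. Let $R_i$ be the disk bounded by the cycle $(0,0',i)$ that contains the triangle $(0,0',1)$. Thus $R_{i+1}=R_iu_iu_i'$.

A \emph{matrix} from a finite set $Y$ to a finite set $Y'$ is a finite-dimensional Hilbert space graded by $Y\times Y'$. Matrices multiply by $(MM')(y,y'')=\bigoplus_{y'}M(y,y')\otimes M'(y',y'')$. We have three families of them:
\[
G_i=\cH_{R_i}:Z_i\to Y_i,\qquad M_i=\cH_{u_i}:Y_i\to Y_{i+1},\qquad M_i'=\cH_{u_i'}^*:Z_i\to Z_{i+1}.
\]
The first is also graded by $x$, and the other two by $a_i$.

By \eqref{eq:flat}, for each disk $R$ the map $\cH_R\to\cH_{R^c}^*$ defined by $\langle\Psi|$ is $\mu\prod_{\partial R}\sqrt w$ times a unitary that preserves the labels. We use this unitary to identify $G_i$ with $\cH_{R_i^c}^*$. For the disk $R_iu_i$, Proposition~\ref{prop:flat}(1) turns it into a unitary
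\[
U_i:G_iM_i\longrightarrow M_i'G_{i+1}.
\]
Take graded orthonormal bases $\eta,\xi,\xi',\eta'$ for the four parties $R_i,u_i,u_i',R_{i+1}^c$. Then
\begin{equation}\label{eq:tetra}
\langle\Psi|\eta\,\xi\,\xi'\eta'\rangle=\mu\sqrt{w(x)w(z_i)w(a_i)w(y_{i+1})}\;U_i(\eta,\xi;\xi',\eta').
\end{equation}
Using the disk $R_iu_i'$ instead, we see that
\begin{equation}\label{eq:biunitary}
\sqrt{\frac{w(z_i)w(y_{i+1})}{w(y_i)w(z_{i+1})}}\;U_i(\eta,\xi;\xi',\eta')
\end{equation}
is a unitary matrix between the index pairs $(\eta,\xi')$ and $(\xi,\eta')$. Thus $U_i$ is a biunitary connection in the sense of Ocneanu \cite{Ocn}.

By \eqref{eq:tetra}, the projection of $G_i\otimes\cH_{u_i}\otimes\cH_{u_i'}$ onto $G_{i+1}$ has entries $\sqrt{w(z_i)w(a_i)/w(z_{i+1})}\,U_i$. These weights telescope. So for $i<j$, the entries of $\langle\Psi|$ on $R_i$, the triangles between $R_i$ and $R_j^c$, and $R_j^c$ are those of
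\begin{equation}\label{eq:stack}
\mu\sqrt{w(x)w(z_i)w(a_i)\cdots w(a_{j-1})w(y_j)}\;\,U_{j-1}\cdots U_i .
\end{equation}

We now form the usual category of connections \cite{AH,Chen}. A \emph{connection} from $i$ to $j$ is a triple $(M,M',U)$. Here $M:Y_i\to Y_j$ and $M':Z_i\to Z_j$ are matrices, and $U:G_iM\to M'G_j$ is a graded unitary that preserves $x$. A morphism is a pair $(\varphi,\varphi')$ of graded maps intertwining the unitaries. Since every label occurs in $G_i$ and $G_j$, each component of a morphism determines the other. Connections multiply by concatenation. They form a $C^*$-tensor category with finite-dimensional morphism spaces, direct sums, subobjects, and unit $\bigoplus_{i=1}^k\mathrm{id}_i$. Decompose $(M_i,M_i',U_i)=\bigoplus_aW_a$ according to the label $a=a_i$.

\begin{lemma}\label{lem:simple}
The connections $W_a$ are dualizable, simple, and pairwise non-isomorphic.
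\end{lemma}
\begin{proof}
Let $\overline W_a$ have the conjugate matrices, and the unitary whose entries are the complex conjugates of \eqref{eq:biunitary}. With $\xi$ running over the bases of the spaces $M_i^a(y_i,y_{i+1})$, consider
\[
\sum_\xi\sqrt{\frac{w(y_{i+1})}{w(y_i)}}\;\xi\otimes\bar\xi,\qquad\sum_\xi\sqrt{\frac{w(y_i)}{w(y_{i+1})}}\;\bar\xi\otimes\xi ,
\]
together with the same expressions for $M_i'$ with $z$ in place of $y$. The first pair is a morphism $\mathrm{id}_i\to W_a\overline W_a$ by unitarity of \eqref{eq:biunitary}. The second is a morphism $\mathrm{id}_{i+1}\to\overline W_aW_a$ by unitarity of $U_i$. The weights are reciprocal, so the zigzag equations hold.

Let $(\varphi,\varphi')$ be an endomorphism of $\bigoplus_aW_a$, and let $\Delta=\sqrt{w(a_i)}$ act on $M_i$. By \eqref{eq:tetra}, $\langle\Psi|\Delta^{-1}\varphi\Delta=\langle\Psi|\varphi'^{\,\mathsf T}$, where the transpose acts on $u_i'$. The sites $u_i,u_i'$ are glued along the edge $(i,i+1)$. By Proposition~\ref{prop:flat}(1), $\varphi$ is a function of $a$. So the endomorphism algebra is $\bigoplus_a\mathbb C$.
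\end{proof}

Let $\cD$ be the full subcategory generated by all $W_a$ and $\overline W_a$ under products, direct sums and subobjects. The following step is where the commutation of the $B_p$ is used.

\begin{lemma}\label{lem:finite}
The category $\cD$ is unitary multifusion. Its simple objects from $i$ to $i+1$ are exactly the $W_{a_i}$.
\end{lemma}
\begin{proof}
Consider three consecutive points, written $1,2,3$ for brevity, and labels $a$ of $12$ and $b$ of $23$. Flip $02$ to $13$ by Proposition~\ref{prop:flip}. The new sites are $L=013$ and $N=123$, with a new label $c$, and
\[
M_1M_2=\cH_{u_1u_2}=\bigoplus_cL_c\otimes N_c .
\]
Put $n_{ab}^c=\dim V_N(a,b,c)$.

In the new triangulation, the complement of $u_1'u_2'$ consists of $N$ and $\St(2)^c$, glued along $13$. By Proposition~\ref{prop:flat}(1), every element of $\mathfrak N=\bigoplus_c\cB(N_c)$ moves to $u_1'u_2'$. The moved operator preserves $z_1$ and $z_3$, because these labels can be read outside $u_1u_2u_1'u_2'$. The invertible operator $\sqrt{w(a)w(b)}$ belongs to $\mathfrak N$. So by \eqref{eq:stack}, every element of $\mathfrak N$ is the first component of an endomorphism of $\bigoplus_{a,b}W_aW_b$. Minimal projections of $\mathfrak N$ therefore give connections $W_c$, with first matrix $L_c$, such that
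\begin{equation}\label{eq:fuse}
W_aW_b\cong\bigoplus_cn_{ab}^c\,W_c .
\end{equation}
By Frobenius reciprocity and Lemma~\ref{lem:simple}, $\overline W_aW_c$ contains $\bigoplus_bn_{ab}^cW_b$. We show that nothing is left over.

For a connection $X$ with first matrix $M$, put $|X|=\sum_{y,y'}w(y)w(y')\dim M(y,y')$. This is additive, and positive for $X\ne0$. Apply \eqref{eq:sum} to the triangles $u_1,L$ in the first line below, and to $N,u_2$ in the second:
\begin{align*}
\sum_{a,c}w(a)w(c)\,|\overline W_aW_c|&=\sum_{y_1}w(y_1)^2,\\
\sum_{a,c}w(a)w(c)\sum_bn_{ab}^c\,|W_b|&=\sum_bw(b)^2 .
\end{align*}
Both right-hand sides equal $\langle\mu^{-2}\rangle$. Hence $\overline W_aW_c\cong\bigoplus_bn_{ab}^cW_b$. The symmetric argument gives $W_c\overline W_b\cong\bigoplus_an_{ab}^cW_a$.

Let $\cL_{i,i+1}$ be the class of direct sums of the $W_{a_i}$, and $\cL_{i+1,i}$ the class of their conjugates. Products of classes are taken closed under direct sums and subobjects. With \eqref{eq:fuse}, we have shown
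\[
\cL_{21}\cL_{12}\cL_{23}\subset\cL_{23},\qquad\cL_{12}\cL_{23}\cL_{32}\subset\cL_{12}.
\]
Every label in $Y_2$ occurs in $u_1$ and in $u_2$. So the duality morphisms show that $\mathrm{id}_2$ lies in both $\cL_{21}\cL_{12}$ and $\cL_{23}\cL_{32}$. Therefore
\[
\cL_{21}\cL_{12}\subset\cL_{21}\cL_{12}\cL_{23}\cL_{32}\subset\cL_{23}\cL_{32},
\]
and symmetrically the reverse inclusion holds.

Thus the class of a backtrack $j\to j\pm1\to j$ does not depend on its direction. Since $k\ge3$, we also get $\cL_{ij}\cL_{ji}\cL_{ij}\subset\cL_{ij}$ whenever $|i-j|=1$. In a product along a walk on $\{1,\dots,k\}$, a backtrack next to any other step can therefore be deleted. So every simple object of $\cD$ occurs in a product along a monotone walk or along one backtrack. There are finitely many of these, and the only one from $i$ to $i+1$ is the single step.
\end{proof}

It remains to include the points $0$ and $0'$. We use the following fact. If $\mathcal M$ is a finitely semisimple unitary module category over a unitary multifusion category, then its module $*$-endofunctors with unitary coherence isomorphisms form a unitary multifusion category \cite{ENO,GHR,CFHPS}.

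The categories $\mathcal Y=\bigoplus_i\mathrm{Hilb}^{Y_i}$ and $\mathcal Z=\bigoplus_i\mathrm{Hilb}^{Z_i}$ are unitary right $\cD$-modules, through the first and second matrices of a connection. Each label $x$ defines a module functor $x:\mathcal Z\to\mathcal Y$ by $z\mapsto\bigoplus_yG_i^x(z,y)\otimes y$. Its coherence isomorphisms are the unitaries $U$ of the connections. Put
\[
\cC=\operatorname{End}_{\cD}(\mathcal Y\oplus\mathcal Z\oplus\cD).
\]
Its simple units are partitioned into sets $I_p$ indexed by the points. The corresponding blocks are
\[
\cC[i,j]=\mathrm{id}_i\,\cD\,\mathrm{id}_j,\quad\cC[0,i]=\mathrm{Hilb}^{Y_i},\quad\cC[0',i]=\mathrm{Hilb}^{Z_i},\quad\cC[0,0']=\operatorname{Fun}_{\cD}(\mathcal Z,\mathcal Y).
\]

\begin{proposition}\label{prop:standard}
The labels of each edge $pq$ are exactly the simple objects of $\cC[p,q]$. There is a weighting $\pi$ such that label-preserving on-site unitaries take $\Psi$ to the Levin--Wen wave function of $(\cC,\pi)$.
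\end{proposition}
\begin{proof}
\emph{Site spaces.} By construction, the graded pieces of the site spaces are
\[
\Hom(y_{i+1},y_ia_i),\qquad\Hom(z_ia_i,z_{i+1}),\qquad\Hom(y_1,xz_1),\qquad\Hom(xz_k,y_k).
\]
We rescale each identification by a positive number to make it unitary for the trace inner product. More generally $G_i^x(z,y)=\Hom(y,xz)$, and $U_i$ is the associator for $x,z_i,a_i$.

\emph{Labels.} Only the edge $00'$ remains. An endomorphism of $\bigoplus_xx$ is a family of maps $\varphi_i$ on $G_i$, preserving $y_i,z_i$, with $U_i(\varphi_i\otimes1)=(1\otimes\varphi_{i+1})U_i$. The disks $R_i$ and $R_{i+1}^c$ are glued along $00'$. As in Lemma~\ref{lem:simple}, now with $\Delta=\sqrt{w(x)}$, Proposition~\ref{prop:flat}(1) shows that $\varphi_i$ is a function of $x$, the same for all $i$. So the $x$ are simple and pairwise non-isomorphic.

Every simple unit of $\cC$ is an end of some label, and every label extends to a labelling that occurs in $\Psi$. Hence every indecomposable summand of $\cC$ meets every $I_p$.

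Compare the Schmidt ranks of the complementary disks $u_1u_1'$ and $R_1R_2^c$ at fixed boundary labels. This gives the first equality in
\begin{align*}
\sum_{\text{labels }x}\dim\Hom(y_1,xz_1)\dim\Hom(y_2,xz_2)&=\sum_{a}\dim\Hom(y_2,y_1a)\dim\Hom(z_2,z_1a)\\
&=\dim\Hom(y_1\bar z_1,y_2\bar z_2).
\end{align*}
The second holds because $a$ runs over all of $\Irr\cC[1,2]$. The last dimension also equals the first sum extended over all of $\Irr\cC[0,0']$. Any simple object of $\cC[0,0']$ contributes to that sum for suitable $z_1,z_2,y_1,y_2$. So every such object is a label.

\emph{Weights.} We claim that on each edge $pq$ we have $w(a)=d_a\,g(i)h(j)$ for $a\in\cC_{ij}$, with positive functions $g,h$. Put $w_{pq}=\sum_aw(a)[a]$ in the real Grothendieck ring, and let $w_{qp}$ be its conjugate. For a triangle $pqr$, equation \eqref{eq:sum} says that $w_{pq}=w_{pr}w_{rq}$, for every ordering of the three points. Hence $w_{pq}=w_{pq}\,\varepsilon$ with $\varepsilon=w_{qr}w_{rq}$.

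Every simple object of $\cC[q,q]$ occurs in $\varepsilon$. So for $i\in I_p$, right multiplication by $\varepsilon$ on the span of $\Irr(\one_i\,\cC[p,q])$ has a strictly positive matrix. By Perron--Frobenius it has only one positive eigenvector up to scale. The elements $\varrho_{ij}=\sum_{a\in\Irr\cC_{ij}}d_a[a]$ satisfy $\varrho_{ij}[b]=d_b\,\varrho_{ij'}$ for $b\in\cC_{jj'}$. Let $h$ be the positive left eigenvector of the matrix of dimensions $d(\one_j\varepsilon\one_{j'})$ on the summand containing $i$. Then $\sum_jh(j)\varrho_{ij}$ is a positive eigenvector, so $\one_iw_{pq}$ is a multiple of it. This proves the claim.

\emph{Amplitudes.} The cycle $\Lambda=(0,0',1,\dots,k)$ passes through every point. Its two sides evaluate to fusion trees for the two extreme bracketings of $xz_1a_1\cdots a_{k-1}$. By \eqref{eq:join}, with the factors $\sqrt d$ on inner edges, these trees form orthonormal bases. The change of basis is the associator $U_{k-1}\cdots U_1$. Thus, on basis vectors, $\prod_e\sqrt{d_{a_e}}\eval$ is $\prod_{e\in\Lambda}\sqrt{d_{a_e}}$ times the corresponding entry of $U_{k-1}\cdots U_1$. Comparing with \eqref{eq:stack}, we obtain
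\[
\Big\langle\Psi\,\Big|\bigotimes_t\psi_t\Big\rangle=\mu\prod_{e\in\Lambda}\sqrt{\frac{w(a_e)}{d_{a_e}}}\cdot\prod_e\sqrt{d_{a_e}}\ \eval\Big(\bigotimes_t\psi_t\Big).
\]
The simple summands of $\mathrm{id}_1$ are the connected components of the bipartite graph of $G_1$, and $\mu$ is constant on each of them. So $\mu$ is a function of the label of the point $1$. By the claim, the prefactor has the form $\prod_p\omega_p(i_p)$ with $\omega_p>0$. As $\Psi$ is a unit vector, this is \eqref{eq:LW} for some weighting.
\end{proof}

\subsection{The characterization theorem}

\begin{theorem}\label{thm:main}
On a flag triangulation of $\mathbb S^2$, a state obeys the area law if and only if it is equivalent to a string-net state.
\end{theorem}
\begin{proof}
One direction is Proposition~\ref{prop:verify}. For the other, Proposition~\ref{prop:edges} lets us assume that $\Psi$ is a decoration of an admissible state $\Psi_0^0$. Choose simplicial flips $T=T_0,\dots,T_l$ ending at the standard triangulation. Proposition~\ref{prop:flip} gives admissible states $\Psi_j^0$ on $T_j$.

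Let $\Psi_j$ be $\Psi_j^0$ with the original decorations on those edges not flipped in the first $j$ steps. Each $\Psi_j$ obeys the area law, and consecutive ones have the same marginal outside the flipped quadrilateral. By Proposition~\ref{prop:standard}, $\Psi_l$ is equivalent to a string-net state. Applying Lemma~\ref{lem:transfer} backwards along the sequence, so is $\Psi_0=\Psi$.
\end{proof}

\begin{proposition}\label{prop:sharp}
On every simplicial triangulation that is not flag, some state obeys the area law with constant $\alpha_e$ and is not equivalent to a string-net state.
\end{proposition}
\begin{proof}
On the tetrahedron, take the four-qubit $W$ state. Disks have three or four boundary edges, and by symmetry and purity the entropy depends only on that number. So the area law holds. Two-site marginals are mixed and entangled. For a string-net state they have the form \eqref{eq:pair}, which for qubits is pure or separable.

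Otherwise there is a $3$-cycle $pqy$ that bounds no triangle. Put a bit $\beta_v$ at each point $v$, let $\beta_t$ be the three bits of a triangle $t$, and take
\[
\Psi\propto\sum_\beta(-1)^{\beta_p\beta_q\beta_y}\bigotimes_t|\beta_t\rangle .
\]
Since $p,q,y$ are mutually adjacent, no two of them lie strictly on opposite sides of the boundary of a disk $R$. Given the boundary bits, $\Psi$ is therefore a product across $\partial R$. Hence $S(R)=|\partial R|\log2$.

Take $Q,A,C$ for the edge $pq$ as in Lemma~\ref{lem:transfer}. For a string-net state, $\fA(Q\to A)$ and $\fA(Q\to C)$ commute. Indeed, after the flip they act on $L$ and on $N$, by Lemma~\ref{lem:alg}(2).

In our example $y$ is not a point of $Q$, and $\rho_Q$ is maximally mixed on four qubits, also when conditioned on $\beta_y$. Let $O_b$ project onto $\beta_y=b$ and flip all copies of $\beta_p$ in $A$. In terms of Pauli operators on $\cH_Q$, we have $\Tr_A(O_b\rho_{AQ})=\frac12\mathsf X_p\mathsf Z_q^b\rho_Q$ for $b=0,1$. So $\mathsf Z_q\in\fA(Q\to A)$. Exchanging $p$ and $q$ gives $\mathsf X_q\in\fA(Q\to C)$, and these two operators do not commute.
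\end{proof}

\section{\texorpdfstring{$\mathbb S^2$}{S2}-functionals}\label{sec:functional}

We recall what we need from \cite{LZ}. An $\mathbb S^2$-functional $Z$ with a finite-dimensional trivalent label space $H$ gives a vector $\tilde\Psi_\Gamma\in H^{\otimes\text{sites}}$ for each trivalent graph in the sphere. A change of the local charts acts by on-site unitaries. \emph{Homeomorphism invariance} says that orientation-preserving homeomorphisms carry these vectors to one another.

\emph{Condition TC1} says that there is $\tau>0$ with the following property. Let $\mathcal M,\mathcal N$ be graphs in a disk with the same boundary and with $\mathcal N$ connected. Then the unnormalized marginals on $\mathcal M$ satisfy
\[
\tilde\rho\big(\theta(\mathcal N)\cup\mathcal M\big)=\tau^{|F_{\mathcal N}|-|F_{\mathcal M}|}\,\tilde\rho\big(\theta(\mathcal M)\cup\mathcal M\big).
\]
Here $\theta$ is the geometric reflection and $|F|$ counts interior plaquettes. We require this only when every component of $\mathcal M$ and $\mathcal N$ contains a site.

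It follows that replacing a patch multiplies the marginal on the other sites by a positive number. So if one lattice has $\tilde\Psi_\Gamma\ne0$, then all do, and the normalized states $\Psi_\Gamma$ satisfy:
\begin{equation}\label{eq:R}
\text{replacing a patch does not change the marginal on the other sites.}
\end{equation}

\begin{theorem}\label{thm:family}
Let $Z$ be homeomorphism invariant, satisfy TC1, and be nonzero on some lattice. There are a unitary multifusion category $\cC$ and a distribution $\pi$ on its simple units such that every $\Psi_\Gamma$ is equivalent to a string-net state of $\cC$ with $\pi_p=\pi$ for all $p$. For the conclusion on bridgeless lattices, TC1 is needed only for connected $\mathcal M$.
\end{theorem}
\begin{proof}
\emph{Step 1: the area law on bridgeless lattices.} A disk with $m\ge2$ legs can be completed by a single plaquette with $m$ legs. By \eqref{eq:R} and purity, its entropy is a number $s_m$ depending only on $m$.

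Given such a disk $R$, attach a triangle $u$ along one edge, with a new point $z$. Add two more triangles to make $z$ an interior point of degree three, and complete the lattice. Inequality \eqref{eq:sandwich} with $Y=R$ reads
\[
s_4-s_3\le s_{m+1}-s_m\le s_4-s_3 .
\]
So $s_m$ is affine in $m$.

\emph{Step 2: moves.} Call a lattice \emph{good} for given data $(\cC,(\pi_p))$ if its state is equivalent to a string-net state of these data. By Step 1 and \eqref{eq:R}, goodness passes along the flips of Lemma~\ref{lem:transfer}. It also survives replacing a patch by one site. This follows from \eqref{eq:R}, Proposition~\ref{prop:LW}(2), and uniqueness of purifications.

In a simplicial triangulation, let $z$ have degree at least four. Of two consecutive edges at $z$, at least one has a simplicial flip, since the two obstructing edges would cross. So flips reduce the degree of $z$ to three, and then its star can be replaced by one site. Hence we may delete any chosen points of a good simplicial triangulation, down to three points, and keep the weights of the others.

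\emph{Step 3: one category and one weight.} The suspension of a cycle of length at least four is flag. By Theorem~\ref{thm:main} it is good for some data $(\cC,(\pi_p))$. We bound these data independently of the length.

Put $h=\dim H$. Since $\dim\cH_t\le h$, we have $|I_p|\le h$, and $\cC$ has at most $h$ indecomposable summands. On each of them,
\[
D^2=\sum_{a,b,c}\dim\Hom(\one,abc)\,d_ad_bd_c\le hD^{3/2},
\]
so $D\le h^2$. Each $\pi_p(i)$ is a sum of eigenvalues of $\rho_t$, whose spectrum is fixed by \eqref{eq:R}. So these numbers lie in a fixed finite set.

Call two simple units $i,j$ \emph{similar} if $\cC_{ij}$ contains an invertible object. For a unit $o$ in their summand, this means that $\cC_{oi}$ and $\cC_{oj}$ are equivalent $\cC_{oo}$-module categories. We use Ocneanu rigidity \cite[Section 2]{ENO}: there are finitely many multifusion categories with a given Grothendieck ring, and each has finitely many module categories with a given number of simple objects. The bound on $D$ leaves finitely many Grothendieck rings for $\cC_{oo}$ and bounds the number of simple objects of $\cC_{oi}$. So the number of similarity classes is bounded in terms of $h$.

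Given $n\ge4$, a long enough cycle therefore has $n$ points whose sets $I_p$ are matched by bijections that preserve weights and similarity classes. Insert a loop labelled by the appropriate invertible object into such a plaquette, and fuse it into the surrounding edges. This acts by on-site unitaries and leaves evaluations unchanged. So we may assume that these $n$ points have the same weight $\pi$. Delete all other points by Step 2, and restrict $\cC$ to the support of $\pi$. By Wagner's theorem and Step 2, every simplicial triangulation with at most $n$ points is good for $(\cC,\pi)$, and so is the theta graph.

Now $\cC$ has at most $h$ simple units and $D\le h^2$. By Ocneanu rigidity and the uniqueness of unitary structures on multifusion categories \cite{Reu}, only finitely many pairs $(\cC,\pi)$ can arise. One of them occurs for infinitely many $n$. We fix it from now on.

\emph{Step 4: multiple edges.} Let $T'$ have no loops and have two edges joining $r$ and $s$. Flip one of them to $pq$. The $2$-cycle separates $p$ from $q$, so $p\ne q$ and no other edge joins them. The resulting triangulation has no loops and fewer repeated edges, so it is good by induction. Lemma~\ref{lem:transfer} shows that $T'$ is good. This settles bridgeless lattices, and so far $\mathcal M$ has been connected.

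\emph{Step 5: bridges.} We use induction on the number of bridges of $\Gamma$. By Step 2 we may enlarge every site into a triangular plaquette, which does not change that number. Let $L,N$ be the ends of a bridge. The other sites then form two patches $A$ and $C$, attached to $L$ and $N$ by two edges each.

Flipping the bridge gives a lattice $\Gamma_0$ with fewer bridges. By \eqref{eq:R} and induction, after on-site unitaries $\Psi_\Gamma$ has the same marginal on $AC$ as a string-net state $\Phi$ on $\Gamma$ whose bridge $LN$ is undecorated. A bridge must be labelled by a simple unit $\one_i$. Hence
\[
\Phi=\sum_ic_i\,\Phi^i_{AL}\otimes\Phi^i_{NC},
\]
where $i$ can be read on each of the four parties. By the Schmidt decomposition of these vectors, $\Phi$ satisfies the hypotheses of Lemma~\ref{lem:split}.

Let $\Gamma_1$ be $\Gamma$ with $L$ enlarged into a triangle, and let $u$ be the new end of the bridge. Replacing the patch $uNC$ of $\Gamma_1$ by $C$ gives $\Gamma_0$, and by \eqref{eq:R} this changes the state by an isometry on that patch. Therefore
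\[
I(A:NC)_\Gamma=I(A:NC)_{\Gamma_1}\le I(A:uNC)_{\Gamma_1}=I(A:C)_{\Gamma_0}=I(A:C)_\Gamma .
\]
So $I(A:N|C)=0$ in $\Psi_\Gamma$, and by purity $I(A:N|L)=0$. Symmetrically $I(C:L|N)=0$. Lemma~\ref{lem:split} shows that $\Gamma$ is good.
\end{proof}

The larger class of states cannot be avoided. A Bell pair on every edge and a GHZ state around every plaquette both define homeomorphism-invariant functionals satisfying TC1 with $\tau=1$. The first needs a decoration, and the second needs a non-simple unit.

\begin{corollary}\label{cor:fusion}
Let $Z$ be as in Theorem~\ref{thm:family}. The following are equivalent.
\begin{enumerate}
\item There is a unitary fusion category such that, on every bridgeless lattice, $\Psi_\Gamma$ is equivalent to its undecorated Levin--Wen ground state.
\item On the cube graph, adjacent sites have a separable marginal and sites at distance two have a product marginal.
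\end{enumerate}
\end{corollary}
\begin{proof}
Assume (2). Two sites at distance two share a plaquette, and both record its label. So $\pi$ is a point mass, and we may take $\cC$ to be fusion. The marginal \eqref{eq:pair} is separable only if every $\sigma_a$ is a product vector. So the cube is undecorated, and $\rho_t$ has rank $\sum_{a,b,c}\dim\Hom(\one,abc)$. By \eqref{eq:R}, every site of a bridgeless lattice has this rank, which leaves no room for decorations.

Assume (1). Separability follows from \eqref{eq:pair}. By Proposition~\ref{prop:LW}, two sites at distance two are independent given the labels $a,b$ of the two edges between them. These labels have joint distribution $\sum_c\dim\Hom(\one,abc)\,d_ad_bd_c/D^2=(d_a^2/D)(d_b^2/D)$, so the marginal is a product.
\end{proof}

\section{Discussion}

We close with the sources of the main ideas and the limits of the result. Deriving algebraic data from entropy identities is the programme of \cite{SKK}. That a strict area law yields commuting projections was shown in \cite{KLRS}. The two-site structure in Proposition~\ref{prop:edges} is a sum of triangle states in the sense of Zou, Siva, Soejima, Mong and Zaletel \cite{Zou}. Such states were related to gappable edges in \cite{Siva}, and an appendix of \cite{LLAM} combines these ideas to argue that a strict area law allows a gapped boundary.

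The splitting of a quadrilateral by commuting projections is the argument of Bravyi and Vyalyi \cite{BV}. In \cite{CGW} unitary flips are postulated, whereas here they are derived from the state. Biunitary connections are due to Ocneanu \cite{Ocn}, and their relation to tensor networks is developed in \cite{Kaw}. The new steps are that the flips preserve the area law, and that the resulting connections have finite depth and reproduce the state.

Three questions remain open here. First, we assume the area law at the scale of one trivalent site. A state that obeys it only after coarse-graining may have entanglement at the corners of the blocks that our hypothesis excludes, so we do not remove the boundary assumption of \cite{KR} in their setting. Second, we use exact equalities and prove no stability under small errors. Third, the reduction to the standard triangulation is special to the two-sphere, and we do not treat higher genus or higher dimension.

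\end{document}
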